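\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ox}{\otimes}
\newcommand{\lo}{\multimap}
\newcommand{\act}{\triangleright}
\newcommand{\bs}{\backslash}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\ch}{\mathcal H}
\newcommand{\cm}{\mathcal M}
\newcommand{\hl}{h_{\mathrm l}}
\newcommand{\hr}{h_{\mathrm r}}
\newcommand{\rn}[1]{\;{\scriptstyle #1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

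\begin{document}

\title[Skew monoidal closed categories]{Skew monoidal closed categories and the complexity of their coherence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a polynomial-time algorithm for the number of morphisms between two objects of the free skew monoidal closed category on a set. In particular, derivability in the skew Lambek calculus with product, unit, and one division can be decided in polynomial time, although for the ordinary Lambek calculus with these connectives it is NP-complete. Associativity alone accounts for the difference. If some of the three constraints are required to be invertible, then the existence of a morphism can be decided in polynomial time when the associativity constraint is not among them, and is NP-hard when it is.
\end{abstract}

\maketitle

\section{Introduction}

The coherence problem for a type of structured category asks for the morphisms between two given objects of the free category of that type. Lambek \cite{Lambek69} attacked it for closed categories using the sequent calculus which he had earlier designed for the study of syntax \cite{Lambek58}. Objects become formulas, morphisms become proofs, and cut elimination turns the search for a morphism into a finite one.

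The cost of this search was determined much later. Pentus \cite{Pentus06} proved that derivability in the Lambek calculus is NP-complete. Savateev showed that it can be decided in polynomial time if there is just one division and no product \cite{Sav09,Sav10}, but is NP-complete once the product is added to that one division \cite{Sav11}. So it is NP-hard to tell whether there is a morphism between two objects of the free monoidal closed category. Polynomial algorithms which allow the product are known if the order of the formulas is bounded \cite{Pentus10}, or if associativity is abandoned altogether \cite{deGroote}.

Between full associativity and none lie the {\em skew} monoidal categories of Szlach\'anyi \cite{Szl}, in which the associativity and unit constraints have a direction and need not be invertible. Their coherence problem was solved by Lack and Street \cite{LS-tri}, and was treated by proof theory in \cite{Zeil,UVZ}. The closed version is due to Street \cite{Street}. Uustalu, Veltri, and Wan \cite{UVW} found a sequent calculus for the free skew monoidal closed category, together with a normal form for its proofs; see also \cite{Wan}. This allows the morphisms to be listed by exhaustive search, and puts the problem of their existence in NP. It leaves open whether that problem is tractable, like the non-associative one, or NP-complete, like the associative one. I know of no earlier upper bound better than NP, and of no hardness result.

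I shall show that the problem is tractable, and indeed that the {\em number} of morphisms between two objects can be found in polynomial time (Theorem~\ref{thm:main}). There is no restriction on the formulas, and the unit is allowed. This is the main result of the paper. The second result concerns the eight theories obtained by asking some of the constraints to be invertible, which were studied without the closed structure in \cite{UVZ-normal}. The existence of a morphism is decidable in polynomial time for the four in which associativity remains skew, and is NP-hard for the other four (Theorem~\ref{thm:dichotomy}).

The idea is to expand each formula as a linear combination of formulas with no product. For these there is a simple proof-net criterion, which is Savateev's \cite{Sav09,Sav10}; I give a weighted form of it, with a proof. The expansion has exponentially many terms, but they are the paths in a small graph, and so can be summed by dynamic programming. Some of the coefficients are negative. They cancel the nets which do not come from skew proofs, and for this reason the method counts proofs even when one only wants to know whether there are any.

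Section~\ref{sect:free} recalls the normal forms of \cite{UVW} and turns them into equations between power series. Section~\ref{sect:words} introduces the operators in terms of which these equations will be solved. The proof-net criterion is in Section~\ref{sect:nets}, and is used in Section~\ref{sect:graphs} to evaluate the series presented by a graph. In Section~\ref{sect:frames} I associate two graphs to each formula, and in Section~\ref{sect:solving} I use them to solve the equations. Section~\ref{sect:normalization} deals with invertible constraints, and Section~\ref{sect:examples} contains some examples.

\section{The free skew monoidal closed category}\label{sect:free}

The data for a skew monoidal category are a tensor product $\ox$, an object $I$, and natural transformations
\[
\alpha\colon (X\ox Y)\ox Z\to X\ox(Y\ox Z),\qquad \lambda\colon I\ox X\to X,\qquad \rho\colon X\to X\ox I .
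\]
There are five axioms \cite{Szl}, whose form will not be needed. The category is {\em closed} if each functor $-\ox N$ has a right adjoint $N\lo-$. The objects of the free skew monoidal closed category on a set of {\em atoms} are the {\em formulas} built from the atoms and $I$ using $\ox$ and $\lo$.

A {\em sequent} $S\mid\Gamma\vdash Y$ consists of a {\em stoup} $S$, which is either a formula or the empty stoup $-$, a word $\Gamma$ of formulas called the {\em context}, and a formula $Y$ called the {\em succedent}. We write $\emptyset$ for the empty word. The rules of \cite{UVW} are as follows, where $a$ is an atom.
\begin{gather*}
\frac{}{a\mid\emptyset\vdash a}\rn{\mathrm{ax}}\qquad
\frac{N\mid\Gamma\vdash Y}{-\mid N\Gamma\vdash Y}\rn{\mathrm{pass}}\qquad
\frac{-\mid\Gamma\vdash Y}{I\mid\Gamma\vdash Y}\rn{I\mathrm L}\qquad
\frac{}{-\mid\emptyset\vdash I}\rn{I\mathrm R}\\[1ex]
\frac{X\mid N\Gamma\vdash Y}{X\ox N\mid\Gamma\vdash Y}\rn{\ox\mathrm L}\qquad
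\frac{S\mid\Gamma\vdash Y\quad -\mid\Delta\vdash G}{S\mid\Gamma\Delta\vdash Y\ox G}\rn{\ox\mathrm R}\\[1ex]
\frac{-\mid\Gamma\vdash G\quad X\mid\Delta\vdash Y}{G\lo X\mid\Gamma\Delta\vdash Y}\rn{\lo\mathrm L}\qquad
\frac{S\mid\Gamma N\vdash Y}{S\mid\Gamma\vdash N\lo Y}\rn{\lo\mathrm R}
\end{gather*}
Read from its root, a derivation of $S\mid\Gamma\vdash Y$ starts with a run of instances of ${\lo}\mathrm R$, possibly empty, which extends the context to some $\Gamma\Theta$. We call the derivation {\em left-led} if the next rule is either pass, with $\Gamma$ non-empty, or ${\lo}\mathrm L$, with the context of its first premise contained in $\Gamma$.

\begin{definition}
A derivation is {\em normal} if
\begin{enumerate}[(i)]
\item each sequent in it whose succedent is an implication is the conclusion of ${\lo}\mathrm R$;
\item each other sequent in it whose stoup is $I$ or a tensor product is the conclusion of $I\mathrm L$ or $\ox\mathrm L$;
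\item the first premise of an instance of $\ox\mathrm R$ never has a left-led derivation.
\end{enumerate}
\end{definition}

These are the derivations of the focused calculus in \cite[Section~4]{UVW}, where the first two conditions are expressed using phases and the third using tags. We shall use the main result of that paper.

\begin{theorem}[Uustalu--Veltri--Wan]\label{thm:UVW}
The morphisms $A\to B$ in the free skew monoidal closed category are in bijection with the normal derivations of $A\mid\emptyset\vdash B$.
\end{theorem}

\begin{notation}
From now until the end of Section~\ref{sect:solving} we fix formulas $A$ and $B$, containing $n$ symbols in all; a symbol is an occurrence of an atom, of $I$, or of a connective. Let $\Sigma$ be the set of the $n$ occurrences of subformulas in $A$ and $B$. The letters $G,N,X,Y,Z$ denote elements of $\Sigma$, the letters $\Gamma,\Delta,\pi,\sigma$ denote arbitrary words in $\Sigma$, and $|Z|$ is the number of symbols in $Z$. Put
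\[ M=2n(n+1)+1,\qquad R=\mathbb Z/2^M . \]
A {\em series} is a function from words in $\Sigma$ to $R$. We extend it linearly to linear combinations of words, and identify a word with its characteristic function, so that the empty word is the series $1$. Products and derivatives of series are given by
\begin{gather*}
(\phi\psi)(\Gamma)=\sum_{\Gamma=\Gamma'\Gamma''}\phi(\Gamma')\psi(\Gamma''),\\
(N\bs\phi)(\Gamma)=\phi(N\Gamma),\qquad (\phi/\pi)(\Gamma)=\phi(\Gamma\pi).
\end{gather*}
Thus $N\bs(\phi\psi)=(N\bs\phi)\psi+\phi(\emptyset)\,(N\bs\psi)$.
\end{notation}

The {\em norm} of a sequent is twice the number of its symbols, plus $1$ if the stoup is empty. The norm of the conclusion of a rule exceeds the total norm of the premises by $4$ for ax, by $3$ for $I\mathrm R$, by $2$ for $\ox\mathrm L$ and ${\lo}\mathrm R$, and by $1$ for the other rules. For each $S\in\Sigma\cup\{-\}$ and $Y\in\Sigma$ we define a series $h(S,Y)$. Its value at $\Gamma$ is $2^k$ times the number of normal derivations of $S\mid\Gamma\vdash Y$, where $k$ is the norm of this sequent.

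We sort the derivations according to their last rule. For an implication in the succedent we have
\begin{equation}\label{eq:imp}
h(S,N\lo Y)=4\,h(S,Y)/N .
\end{equation}
If $Y$ is not an implication, then
\begin{equation}\label{eq:rest}
\begin{aligned}
h(X\ox N,Y)&=4\,N\bs h(X,Y),\\
h(I,Y)&=2\,h(-,Y),\\
h(S,Y)&=\hl(S,Y)+\hr(S,Y)\quad\text{for all other $S$.}
\end{aligned}
\end{equation}
Here $\hl$ and $\hr$ are abbreviations. The first is defined, for arbitrary $Y$, by
\begin{gather*}
\hl(-,Y)=2\sum_{N\in\Sigma}N\,h(N,Y),\qquad \hl(a,Y)=0,\\
\hl(G\lo X,Y)=2\,h(-,G)\,h(X,Y).
\end{gather*}
By condition (i), normal derivations of $X\mid\Delta\vdash Y$ correspond to normal derivations of the sequent reached after the run of ${\lo}\mathrm R$. So $\hl(S,Y)$ counts precisely the left-led normal derivations. Condition (iii) therefore gives
\[ \hr(S,Y\ox G)=2\,\bigl(h(S,Y)-\hl(S,Y)\bigr)\,h(-,G). \]
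In the remaining cases $\hr(S,Y)$ is constant: it is $16$ if $S$ and $Y$ are occurrences of the same atom, $8$ if $S$ is empty and $Y$ is $I$, and otherwise $0$.

\begin{proposition}\label{prop:equations}
The $h(S,Y)$ are the only series satisfying \eqref{eq:imp} and \eqref{eq:rest}. The number of morphisms $A\to B$ is $2^{-2n}$ times the least non-negative representative of $h(A,B)(\emptyset)$.
\end{proposition}

\proof
Each value of a right hand side is twice an integer polynomial in values of the $h(S,Y)$. Two solutions which agree modulo $2^j$ therefore agree modulo $2^{j+1}$, and so they are equal.

The sequent $A\mid\emptyset\vdash B$ has norm $2n$, so a derivation of it uses at most $2n$ rules. Each context which occurs has length less than $n$, so there are at most $2n$ ways to choose each rule of a normal derivation. Thus there are at most $(2n)^{2n}$ normal derivations, and $2^{2n}(2n)^{2n}<2^M$. Now use Theorem~\ref{thm:UVW}.
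\endproof

\section{Words acting on series}\label{sect:words}

The series $h(S,Y)$ have infinitely many values, and we need a finite way to describe them. Let $\cm$ be a finite set, whose elements we call {\em marks}. We consider words $u,v$ in the alphabet $\Sigma\sqcup\cm$, and refer to the elements of $\Sigma$ as {\em formula letters}. A {\em polynomial} is an $R$-linear combination of such words.

A word is {\em complete} if it is empty or ends in a mark, and a polynomial is complete if all its words are. A {\em syllable} is a word $\pi m$ with $m$ a mark. A complete word is thus uniquely a product of syllables, and any word is uniquely of the form $c\pi$ with $c$ complete.

\begin{definition}\label{defn:table}
A {\em table} consists of a complete polynomial $T_{N,m}$ for each $N\in\Sigma$ and $m\in\cm$, such that the formula letters in each word of $T_{N,m}$ are pairwise disjoint proper subformula occurrences of $N$. Given a table, we define a series $\val c$ for each complete word $c$, and by linearity for each complete polynomial, by
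\begin{gather*}
\val{s_1\cdots s_k}=\val{s_k}\cdots\val{s_1}\quad\text{for syllables $s_1,\dots,s_k$},\\
\val{\pi m}(\emptyset)=0,\qquad \val{\pi m}(N\Gamma)=\val{T_{N,m}}(\Gamma\pi).
\end{gather*}
\end{definition}

The recursion terminates, since the last clause decreases the total number of symbols in the formula letters present. The value $\val c(\Delta)$ depends only on those $T_{N,m}$ for which $N$ is contained in a letter of $c$ or of $\Delta$. One can think of a syllable $\pi m$ as a goal which appends $\pi$ to the context, and then lets the first formula of the context replace it by a list of new goals.

For a word $u=c\pi$ with $c$ complete, and a series $\phi$, we put
\[ u\act\phi=(\phi/\pi)\,\val c . \]
Then $u\act1$ is $\val u$ if $u$ is complete, and is $0$ otherwise. For words $u$ and $v$ we put
\begin{equation}\label{eq:star}
u*v=\sum \val{c}(\pi)\;u'v',
\end{equation}
where the sum is over all factorizations $u=u'\pi$ and $v=cv'$ with $\pi$ a word of formula letters and $c$ complete. Both operations are extended linearly to polynomials. If $u$ is complete then $u*v=uv$.

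\begin{lemma}\label{lemma:identities}
The following identities hold.
\begin{enumerate}[(a)]
\item $u\act(v\act\phi)=(u*v)\act\phi$.
\item $\psi\,(u\act\phi)=u\act(\psi\phi)-\sum\phi(\pi)\;u'\act\psi$, where the sum is over the factorizations $u=u'\pi$ in which $u'$ ends in a formula letter.
\item If $u=u'm\pi$ with $m$ a mark, then
\[ N\bs(u\act\phi)=u\act(N\bs\phi)+\phi(\pi)\;u'\act\val{T_{N,m}} . \]
If $u$ contains no mark, the same holds without the last term.
\end{enumerate}
\end{lemma}

\proof
(a) A complete prefix of $u$ multiplies both sides on the right by the same series, so we may suppose that $u=\pi$. Let $v=s_1\cdots s_k\sigma$ with the $s_i$ syllables. The value of the left hand side at $\Gamma$ is the sum of the terms
\[ \phi(\Delta_0\sigma)\,\val{s_k}(\Delta_k)\cdots\val{s_1}(\Delta_1) \]
over all factorizations $\Gamma\pi=\Delta_0\Delta_k\cdots\Delta_1$ with $\Delta_1,\dots,\Delta_k$ non-empty. Let $j\ge0$ be greatest such that $\pi''=\Delta_j\cdots\Delta_1$ lies within $\pi$, and write $\pi=\pi'\pi''$.

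If $j<k$ then $\Delta_{j+1}=\Delta\pi'$ with $\Delta$ non-empty, and $\val{s_{j+1}}(\Delta\pi')=\val{\pi's_{j+1}}(\Delta)$ by Definition~\ref{defn:table}. If $j=k$ then $\Delta_0=\Gamma\pi'$. In either case the terms with given $j$ and $\pi''$ add up to
\[ \val{s_1\cdots s_j}(\pi'')\;\bigl((\pi's_{j+1}\cdots s_k\sigma)\act\phi\bigr)(\Gamma), \]
and these are the terms of the right hand side.

(b) Write $u=c\sigma$ with $c$ complete. A factorization of $\Gamma\sigma$ either divides $\Gamma$ or has a non-empty part of $\sigma$ in its first factor. Thus
\[ (\psi\phi)/\sigma=\psi\,(\phi/\sigma)+\sum_{\sigma=\sigma'\pi,\ \sigma'\ne\emptyset}\phi(\pi)\;\psi/\sigma' , \]
and we multiply on the right by $\val c$.

(c) Write $u'=c\sigma$ with $c$ complete, so that $u\act\phi=(\phi/\pi)\val{\sigma m}\val c$. Apply the product rule, noting that $N\bs-$ commutes with $-/\pi$, that $\val{\sigma m}(\emptyset)=0$, and that $N\bs\val{\sigma m}=\val{T_{N,m}}/\sigma$. The case with no mark is just the commutation.
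\endproof

\section{Nets}\label{sect:nets}

We next consider what is left of Definition~\ref{defn:table} once every formula letter has been expanded. Suppose given a finite set of {\em heads}, and a scalar $w(p,m)\in R$ for each head $p$ and mark $m$. We define three kinds of tree by simultaneous induction.
\begin{itemize}
\item A {\em flat item} $pc$ is a head $p$ followed by a flat word $c$.
\item A {\em flat syllable} $\pi m$ is a list $\pi$ of flat items followed by a mark $m$.
\item A {\em flat word} is a list of flat syllables.
\end{itemize}
In this section $\Gamma$, $\Delta$, and $\pi$ are lists of flat items. The value $\val c(\Delta)$ is defined as before, except that the last clause becomes
\[ \val{\pi m}\bigl((pc)\Gamma\bigr)=w(p,m)\,\val c(\Gamma\pi). \]

Write out $c\Delta$ as a string of heads and marks, which we call {\em tokens}, and give each token a {\em level}. The heads of the items of $\Delta$ have level $0$. The marks of the syllables of $c$ have level $1$, and the heads of the items in these syllables have level $2$. If an item has its head at level $\ell$, then the marks of its syllables have level $\ell+1$, and the heads of the items in these syllables have level $\ell+2$.

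\begin{definition}
A {\em net} on a string of tokens is a perfect matching by non-crossing arcs such that
\begin{enumerate}[(i)]
\item if the left end of an arc has level $\ell$, then the right end has level $\ell-1$;
\item if moreover this left end is a head, then some token strictly between the two ends has level less than $\ell-1$.
\end{enumerate}
A token as in (ii) is a {\em witness} for the arc. Heads have even level and marks odd level, so each arc joins a head $p$ to a mark $m$. The {\em weight} of a net is the product of the corresponding scalars $w(p,m)$.
\end{definition}

The following is a weighted form of Savateev's criterion for the Lambek calculus with one division \cite{Sav09,Sav10}.

\begin{proposition}\label{prop:nets}
The value $\val c(\Delta)$ is the sum of the weights of the nets on $c\Delta$.
\end{proposition}

\proof
Let $c=s_1\cdots s_k$, and let $m_i$ be the mark of $s_i$. We make two observations. First, a token of level $0$ is never a left end, so there is no net on a string which begins with such a token. Second, $m_i$ is never a right end, since the left end would be a head of level $2$ in $c$, and $c$ contains no token of level $0$ to act as witness. So in any net, $m_i$ is joined to the head of an item of $\Delta$. Taken together, these show that $m_k$ is joined to the head of the {\em first} item.

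We now use induction on the length of the string. The case $k=0$ follows from the first observation.

Suppose that $k\ge2$. In a net, the arc from $m_{k-1}$ determines a factorization $\Delta=\Delta'\Delta''$, where $\Delta''$ begins at the right end of the arc. The arcs which it encloses form a net on $s_k\Delta'$. The remaining arcs form a net on $s_1\cdots s_{k-1}\Delta''$: if such an arc starts at a head and passes over $s_k\Delta'$, then it also passes over the first token of $\Delta''$, which is a witness for it.

Conversely, in a net on $s_1\cdots s_{k-1}\Delta''$ the mark $m_{k-1}$ is joined to the first token of $\Delta''$, and we may insert any net on $s_k\Delta'$ under this arc. The two constructions are mutually inverse. So the sum of the weights is
\[ \sum_{\Delta=\Delta'\Delta''}\val{s_k}(\Delta')\,\val{s_1\cdots s_{k-1}}(\Delta'')=\val c(\Delta). \]

Suppose finally that $c=\pi m$. If $\Delta$ is empty, there are no nets and the value is $0$. Otherwise $\Delta=(pd)\Gamma$, the string is $\pi\,m\,p\,d\,\Gamma$, and every net joins $m$ to $p$. Delete these two tokens, move $\pi$ to the right hand end, and lower its levels by $2$. The result is the string $d\,\Gamma\pi$ of the flat word $d$ and the list $\Gamma\pi$.

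This operation gives a bijection of non-crossing matchings, and affects neither condition for arcs within $\pi$ or within $d\Gamma$. An arc from level $\ell$ in $\pi$ to level $\ell-1$ in $d\Gamma$ becomes an arc from level $\ell-1$ in $d\Gamma$ to level $\ell-2$ in $\pi$, and conversely. For such arcs condition (ii) is automatic in both strings. In the first, $p$ is a witness. In the second, if the left end is a head then the right end is a mark inside some item of $\pi$, and the head of that item is a witness. Thus nets correspond to nets, and the sum of the weights is $w(p,m)\val d(\Gamma\pi)$, as required.
\endproof

\section{Graphs and frames}\label{sect:graphs}

The polynomials that we need have exponentially many terms, and will be presented as sums over paths.

\begin{definition}
A {\em graph} $D$ has a finite linearly ordered set of vertices, of which the first is the {\em source} $\bot$ and the last is the {\em sink} $\top$. Each of the other, {\em inner}, vertices is either {\em open} or {\em closed}. Each open vertex has a {\em name} in $\Sigma$, and these names are pairwise disjoint occurrences. For each pair $i<j$ there is a label $e_{ij}$, which is
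\begin{itemize}
\item a scalar multiple of the name of $j$, if $j$ is open;
\item a linear combination of marks, if $j$ is closed;
\item a scalar, if $j=\top$.
\end{itemize}
The {\em polynomial} of $D$, also written $D$, is the sum over all increasing paths from $\bot$ to $\top$ of the product of their labels. The graph is {\em complete} if $e_{i\top}=0$ for all open $i$.
\end{definition}

We write $D_i$ for the sum over paths from $\bot$ to $i$. We write $D^\circ_{ij}$ for the sum over paths from $i$ to $j$ which enter no closed vertex; this involves only formula letters. The trivial path is allowed, so that $D_\bot=1=D^\circ_{ii}$. The coefficient of a mark $m$ in $e_{ij}$ is written $e_{ij}[m]$.

Each inner vertex on a path contributes exactly one letter. So the ways of cutting a word into two correspond to the vertices, other than $\top$, on the path which produces it.

A {\em left frame} is a graph in which the labels into the sink have been left unspecified. The polynomials obtained by specifying them are the linear combinations of the $D_q$ with $q\ne\top$.

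A {\em right frame} is a complete graph in which the labels out of the source have been left unspecified. The polynomials obtained by specifying them are the linear combinations of certain $V_p$. Here the index $p$ chooses a single non-zero label out of the source: the scalar $1$ on the edge to the sink, the name on the edge to an open vertex, or one mark on the edge to a closed vertex.

In either case we call this module of polynomials the {\em span} of the frame; it contains $1$. An element of the span will always be given by its coefficients, which are the missing labels.

A table is {\em framed} if for each $N$ there is given a right frame, with at most $|N|$ inner vertices and with names which are proper subformula occurrences of $N$, together with scalars $w(N,p;m)$ such that
\begin{equation}\label{eq:table}
T_{N,m}=\sum_p w(N,p;m)\,V^N_p .
\end{equation}
Here the $V^N_p$ are the generators of the span of the frame for $N$.

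\begin{notation}
We say that some scalars can be {\em computed} from others if they are obtained by a sequence of additions, subtractions, and multiplications, with integer constants, where this sequence can be written down in polynomial time and does not depend on the values of the inputs. In particular the outputs are integer polynomials in the inputs. The size of $\cm$ and the sizes of all graphs will be polynomial in $n$.
\end{notation}

\begin{proposition}\label{prop:evaluate}
Suppose given a framed table, a complete graph $P$, and a graph $Q$ with no closed vertices. Then $\val P(Q)$ can be computed from the labels of $P$ and $Q$, together with the frames and the scalars $w(N,p;m)$ for those $N$ which are contained in a name of $P$ or $Q$.
\end{proposition}

\proof
Take the pairs $(N,p)$ as heads, with the scalars $w(N,p;m)$. Replace each formula letter $N$ by $\sum_p (N,p)\,V^N_p$, and continue in the same way within the $V^N_p$. This turns $P$ into a linear combination of flat words, and $Q$ into a linear combination of lists of flat items. By \eqref{eq:table} and induction along Definition~\ref{defn:table}, the value $\val P(Q)$ is unchanged. By Proposition~\ref{prop:nets} it is therefore a weighted sum over strings, and over nets on these strings.

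The strings are produced by an acyclic weighted automaton. To construct it, place $Q$ after $P$ and replace each open vertex, with name $N$ say, by a copy of the right frame of $N$ together with an entry state.
\begin{itemize}
\item An edge into the old vertex becomes a silent transition into the entry state, with the same scalar weight.
\item From the entry state one chooses $p$, emits the head $(N,p)$, and then follows the edge which $p$ specifies.
\item The edges out of the old vertex now leave from the sink of the copy.
\end{itemize}
Repeat this for the open vertices of each copy. Edges into closed vertices emit marks, and edges into sinks are silent. The level of an emitted token is determined by the copy in which it is emitted. The names in the frame of $N$ are disjoint proper parts of $N$, so a vertex named $N$ gives rise to at most $|N|$ copies in all, and the automaton has polynomial size. Since it is acyclic, the silent transitions can be absorbed into the following token, or into a final weight, by matrix multiplication.

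What remains is the usual dynamic programming for context-free grammars. For states $i,j$ and a level $\ell$, let $Z(i,j,\ell)$ be the sum, over the paths from $i$ to $j$ whose string has least level $\ell$, and over the nets on that string, of the weight of the path times that of the net. The empty string has least level $\infty$. A non-empty string with a net factors uniquely as $t\,x\,t'\,y$, where $t$ and $t'$ are joined by an arc and $x$ and $y$ carry nets. Whether this arc is permitted depends only on $t$, $t'$, and the least level of $x$. So $Z(i,j,\ell)$ is a sum of polynomially many products, each involving two transition weights, one value of $w$, and two values of $Z$ at pairs of states closer together in a topological order. Summing the $Z(i,j,\ell)$, with $i$ the initial state, against the final weights gives $\val P(Q)$.
\endproof

\begin{lemma}\label{lemma:glue}
Let $D$ and $E$ be graphs, all of whose names are pairwise disjoint. Then $D*E$ is the polynomial of a graph whose inner vertices are those of $D$ followed by those of $E$. It keeps the labels of $D$ which do not enter the sink, and the labels of $E$ which do not leave the source. For $i\ne\top$ in $D$ and $j\ne\bot$ in $E$, the remaining {\em cross labels} are
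\[ e_{ij}=\sum_{k}\val{E_k}(D^\circ_{i\top})\;e^E_{kj}, \]
where $k<j$ ranges over the source and the closed vertices of $E$. If the table is framed, these can be computed.
\end{lemma}

\proof
In \eqref{eq:star}, a factorization $u=u'\pi$ corresponds to a vertex $i$ after which the path in $D$ enters no closed vertex. A factorization $v=cv'$ with $c$ complete corresponds to a vertex $k$ of the path in $E$ which is closed or is the source. Let $j$ be the vertex after $k$, and sum over the parts of the paths which produce $\pi$ and $c$. This gives the formula. Since $E_k$ is the polynomial of a complete graph, and $D^\circ_{i\top}$ of a graph with no closed vertices, Proposition~\ref{prop:evaluate} applies.
\endproof

We call this {\em gluing} $D$ to $E$. Three features of it will be used.
\begin{itemize}
\item The new labels which do not enter the sink are independent of the labels into the sink of $E$.
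\item The new labels which do not leave the source are independent of the labels out of the source of $D$.
\item Every path uses exactly one cross label. So graphs which differ only in their cross labels can be added by adding these labels.
\end{itemize}

\section{The frames of a formula}\label{sect:frames}

We now give each $Y\in\Sigma$ a left frame, for use when it is a succedent, and each $X\in\Sigma$ a right frame, for use when it is a stoup. We write $\cu_Y$ and $\cv_X$ for their spans, and $U^Y_q$ and $V^X_p$ for the generators.

The ordered lists $\mathsf L(Y)$ and $\mathsf R(X)$ of inner vertices are as follows, where $[N]$ is an open vertex named $N$ and $\bullet$ is a new closed vertex.
\[
\begin{array}{c|c|c}
Z & \mathsf L(Z) & \mathsf R(Z)\\ \hline
a & \text{empty} & \text{empty}\\
I & \text{empty} & \bullet\\
Z_1\lo Z_2 & [Z_1],\ \mathsf L(Z_2) & \mathsf R(Z_2),\ \mathsf L(Z_1),\ \bullet\\
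Z_1\ox Z_2 & \mathsf L(Z_2),\ \bullet,\ \mathsf L(Z_1) & \mathsf R(Z_1),\ \mathsf R(Z_2)
\end{array}
\]
Each list has length at most $|Z|$, and its names are pairwise disjoint proper subformula occurrences of $Z$. Let $\cm$ be the set of pairs $(Y,q)$ with $q\in\{\bot\}\cup\mathsf L(Y)$. Then $\cm$ has $O(n^2)$ elements, and the indices $p$ for each right frame are now determined.

The labels will depend on arbitrary scalars $w(N,p;m)$ and $z_Y$, which we call the {\em parameters}. We construct the labels by induction on the formula. As soon as the right frame of $N$ is known, we define $T_{N,m}$ by \eqref{eq:table}. As soon as the left frame of $Y$ is known, we define
\[ W_Y=z_Y+\sum_q U^Y_q\,(Y,q). \]
This is the polynomial of a complete graph with inner vertices $\mathsf L(Y),\bullet$. The edge from $q$ to $\bullet$ has label $(Y,q)$, and the only non-zero labels into the sink are $1$ from $\bullet$ and $z_Y$ from $\bot$.

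Every gluing used for a formula $Z$ involves only names which are proper subformula occurrences of $Z$. It therefore uses only the part of the table which has already been defined, and all the labels can be computed from the parameters.

\subsection*{The left frame of $N\lo Y$.}
Glue the one-path graph with polynomial $N$ to the left frame of $Y$. The labels which do not enter the sink are independent of the missing ones, and so define a left frame with
\begin{equation}\label{eq:Limp}
N*\cu_Y\subseteq\cu_{N\lo Y}.
\end{equation}

\subsection*{The left frame of $Y\ox G$.}
Glue $W_G$ to the left frame of $Y$. The left frame of $G$ is an initial part of the result, and so
\begin{equation}\label{eq:Ltens}
W_G*\cu_Y\subseteq\cu_{Y\ox G},\qquad \cu_G\subseteq\cu_{Y\ox G}.
\end{equation}

\subsection*{The right frame of $I$.}
Give the edge from $\bullet$ to the sink the label $1$. Then $\cv_I$ is spanned by $1$ and all the marks.

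\subsection*{The right frame of $G\lo X$.}
Glue the right frame of $X$ to $W_G$. Both graphs are complete, and it follows from the formula for the cross labels that the result is complete. The labels which do not leave the source define a right frame with
\begin{equation}\label{eq:Rimp}
\cv_X\,W_G\subseteq\cv_{G\lo X}.
\end{equation}

\subsection*{The right frame of $X\ox N$.}
An element $V\in\cv_X$ is the sum of a scalar and $\sum_m V_{(m)}\,m$. Here $V_{(m)}$ is the polynomial of a graph with the same labels as $V$, except that the label from $i$ to the sink is $\sum_k e_{ik}[m]\,e_{k\top}$, summed over the closed $k>i$. Glue $V_{(m)}$ to $T_{N,m}$. As $m$ varies, the results differ only in their cross labels, so we may add them to obtain a graph with polynomial $\sum_m V_{(m)}*T_{N,m}$.

Now set the labels from open vertices to the sink equal to zero, and call the result $V'$. This deletes precisely the incomplete words, so Lemma~\ref{lemma:identities}(c) and (a), with $\phi=1$, give
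\[ N\bs\val V=\sum_m V_{(m)}\act\val{T_{N,m}}=\val{V'} . \]
The labels of $V'$ which do not leave the source are independent of $V$, and we take them as the right frame of $X\ox N$. The right frame of $N$ is a final part of it. Thus
\begin{equation}\label{eq:Rtens}
N\bs\val V=\val{V'}\ \text{ with }\ V'\in\cv_{X\ox N},\qquad \cv_N\subseteq\cv_{X\ox N}.
\end{equation}

\medskip
This completes the construction, and gives a framed table. In each of \eqref{eq:Limp}--\eqref{eq:Rtens} the coefficients in the new span are labels of a glued graph, and so can be computed from the coefficients in the old one.

\begin{definition}
Let $\ch(X,Y)$ be the module of series spanned by the $U\act\val V$ with $U\in\cu_Y$ and $V\in\cv_X$. An array $(y_{pq})$ gives {\em coordinates} for $\phi$ in $\ch(X,Y)$ if
\[ \phi=\sum_{p,q}y_{pq}\;U^Y_q\act\val{V^X_p}. \]
Coordinates need not be unique. We write $g_Y$ for the series $\val{W_Y}$.
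\end{definition}

\begin{lemma}\label{lemma:g}
The series $g_Y$ has $g_Y(\emptyset)=z_Y$, and the scalars $w(N,p;(Y,q))$ are coordinates for $N\bs g_Y$ in $\ch(N,Y)$.
\end{lemma}

\proof
For any word $u$ and mark $m$ we have $\val{um}(\emptyset)=0$, and $N\bs\val{um}=u\act\val{T_{N,m}}$ by Lemma~\ref{lemma:identities}(c). Apply this to the terms of $W_Y$, and use \eqref{eq:table}.
\endproof

The modules $\ch(X,Y)$ are closed under all the operations which appear in the rules of the calculus.

\begin{proposition}\label{prop:closure}
From the parameters, and coordinates for $\phi$ in $\ch(X,Y)$, one can compute coordinates for each of the following, whenever the formulas named belong to $\Sigma$:
\begin{enumerate}[(a)]
\item $\phi/N$ in $\ch(X,N\lo Y)$;
\item $\phi\,g_G$ in $\ch(X,Y\ox G)$;
\item $\phi$ in $\ch(X,Z\ox Y)$;
\item $g_G\,\phi$ in $\ch(G\lo X,Y)$;
\item $N\bs\phi$ in $\ch(X\ox N,Y)$.
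\end{enumerate}
One can also compute coordinates for
\begin{enumerate}[(a)]\setcounter{enumi}{5}
\item $1$ in $\ch(X,Y)$, and $g_Y$ in $\ch(I,Y)$.
\end{enumerate}
\end{proposition}

\proof
By linearity we may take $\phi=U_q\act\val V$, where $U_q=U^Y_q$ and $V\in\cv_X$. The vertices $i,k$, the labels $e_{ik}$, and the polynomials $U^\circ_{iq}$ below all refer to the left frame of $Y$.

By Lemma~\ref{lemma:identities}(a) we have $\phi/N=(N*U_q)\act\val V$ and $\phi\,g_G=(W_G*U_q)\act\val V$. So (a), (b), and (c) follow from \eqref{eq:Limp} and \eqref{eq:Ltens}.

For (d), we have $g_G\val V=\val{VW_G}$, and so Lemma~\ref{lemma:identities}(b) gives
\[ g_G\,\phi=U_q\act\val{VW_G}-\sum_{i\le q,\ i\text{ open}}\val V(U^\circ_{iq})\;U_i\act\val{W_G}. \]
Both $VW_G$ and $W_G$ lie in $\cv_{G\lo X}$ by \eqref{eq:Rimp}.

For (e), Lemma~\ref{lemma:identities}(c) gives
\[ N\bs\phi=U_q\act\val{V'}+\sum_{\substack{i<k\le q\\ k\text{ closed}}}\sum_m e_{ik}[m]\,\val V(U^\circ_{kq})\;U_i\act\val{T_{N,m}}. \]
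Both $V'$ and the $T_{N,m}$ lie in $\cv_{X\ox N}$ by \eqref{eq:Rtens}.

For (f), we have $1=U_\bot\act\val1$. If $m$ is a mark then $u*m=um+\sum_{u=u'\pi}\val m(\pi)\,u'$ for any word $u$. So Lemma~\ref{lemma:identities}(a) gives
\[ \val{U_q\,m}=U_q\act\val m-\sum_{i\le q}\val m(U^\circ_{iq})\;U_i\act\val 1 , \]
which lies in $\ch(I,Y)$. Now take $m=(Y,q)$, sum over $q$, and add $z_Y$.

All the scalars in these formulas can be computed by Proposition~\ref{prop:evaluate}.
\endproof

\section{Solving the equations}\label{sect:solving}

It remains to choose the parameters correctly. The frames depend on the parameters, and the correct parameters depend on the frames. The factors of $2$ in the equations will allow us to resolve this by iteration.

Let $\xi$ be a list consisting of the parameters $w$ and $z$, together with an array $(y^{X,Y}_{pq})$ for each pair $X,Y\in\Sigma$. It has polynomially many entries. It determines frames as in Section~\ref{sect:frames}, and so determines series
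\[ f(-,Y)=g_Y,\qquad f(X,Y)=\sum_{p,q}y^{X,Y}_{pq}\;U^Y_q\act\val{V^X_p}. \]
Let $F(S,Y)$ be the series obtained by substituting $f$ for $h$ in the right hand side of the equation for $h(S,Y)$ in \eqref{eq:imp} or \eqref{eq:rest}. Write $f_{\mathrm l}$ and $f_{\mathrm r}$ for the results of the same substitution in $\hl$ and $\hr$.

\begin{proposition}\label{prop:step}
One can compute from $\xi$ a list $\Psi(\xi)$ of the same shape, such that, relative to the frames determined by $\xi$,
\begin{itemize}
\item the $y$-entries of $2\Psi(\xi)$ are coordinates for the $F(X,Y)$ in $\ch(X,Y)$;
\item the $w$-entries of $2\Psi(\xi)$ are coordinates for the $N\bs F(-,Y)$ in $\ch(N,Y)$;
\item the $z$-entries of $2\Psi(\xi)$ are the scalars $F(-,Y)(\emptyset)$.
\end{itemize}
\end{proposition}

\proof
Each term of each right hand side has an explicit factor of $2$, which we set aside. The letters (a)--(f) refer to Proposition~\ref{prop:closure}.

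Suppose first that the stoup is a formula. Equation \eqref{eq:imp} is covered by (a), and the first two lines of \eqref{eq:rest} by (e) and (f). The series $f_{\mathrm l}(X,Y)$ is covered by (d), for every $Y$. Then $f_{\mathrm r}(X,Y\ox G)$ is covered by (b), and the constant terms by (f).

Now suppose that the stoup is empty. Lemma~\ref{lemma:g} gives coordinates for every $N\bs g_Y$. For \eqref{eq:imp} we must consider $g_Y/N'$. Its value at $\emptyset$ is $g_Y(N')$, which is computed by Proposition~\ref{prop:evaluate}, and $N\bs(g_Y/N')=(N\bs g_Y)/N'$ is covered by (a). The series $f_{\mathrm l}(-,Y)$ vanishes at $\emptyset$, and $N\bs f_{\mathrm l}(-,Y)=2f(N,Y)$.

For $f_{\mathrm r}(-,Y\ox G)$, put $\psi=g_Y-f_{\mathrm l}(-,Y)$. We have coordinates for $N\bs\psi$ in $\ch(N,Y)$, and
\[ (\psi\,g_G)(\emptyset)=z_Yz_G,\qquad N\bs(\psi\,g_G)=(N\bs\psi)\,g_G+z_Y\,(N\bs g_G). \]
The last two terms are covered by (b) and (c). Finally $f_{\mathrm r}(-,I)$ is a constant, and contributes only to a $z$-entry.
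\endproof

The entries of $\Psi(\xi)$ are integer polynomials in those of $\xi$. So if $\xi\equiv\xi'$ modulo $2^j$, then $2\Psi(\xi)\equiv2\Psi(\xi')$ modulo $2^{j+1}$. Put $\xi_0=0$ and $\xi_{j+1}=2\Psi(\xi_j)$. By induction $\xi_{j+1}\equiv\xi_j$ modulo $2^j$, and so $\xi=\xi_M$ satisfies $\xi=2\Psi(\xi)$ in $R$.

For this $\xi$, Proposition~\ref{prop:step} shows that $F(X,Y)=f(X,Y)$. Together with Lemma~\ref{lemma:g}, it also shows that $F(-,Y)$ and $f(-,Y)$ have the same value at $\emptyset$ and the same derivatives $N\bs-$, and so are equal. Thus $f$ satisfies \eqref{eq:imp} and \eqref{eq:rest}, and $f=h$ by Proposition~\ref{prop:equations}.

Now $(u\act\phi)(\emptyset)$ is $\phi(u)$ if $u$ contains no mark, and is $0$ otherwise. Therefore
\[ h(A,B)(\emptyset)=\sum_{p,q}y^{A,B}_{pq}\;\val{V^A_p}(U^\circ_{\bot q}), \]
where $U^\circ$ refers to the left frame of $B$. This can be computed by Proposition~\ref{prop:evaluate}, and it determines the number of morphisms by Proposition~\ref{prop:equations}. We have used $M=O(n^2)$ evaluations of $\Psi$, each consisting of polynomially many operations on integers of $M$ bits. This proves:

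\begin{theorem}\label{thm:main}
There is an algorithm which, given formulas $A$ and $B$, finds the number of morphisms $A\to B$ in the free skew monoidal closed category, in time polynomial in the lengths of $A$ and $B$. In particular, one can decide in polynomial time whether there is such a morphism, and whether it is unique.
\end{theorem}

\section{Normalization}\label{sect:normalization}

For a subset $K\subseteq\{\alpha,\lambda,\rho\}$, write $A\le_K B$ if there is a morphism $A\to B$ in the free skew monoidal closed category in which the constraints in $K$ are invertible. By a {\em $K$-model} we mean a category of this type which is a preorder. Explicitly, it has an element $I$, a monotone operation $\ox$, and an operation $\lo$, such that $x\ox y\le z$ if and only if $x\le y\lo z$; it satisfies
\[ (x\ox y)\ox z\le x\ox(y\ox z),\qquad I\ox x\le x,\qquad x\le x\ox I ; \]
and it satisfies the reverses of those of the three inequalities which correspond to elements of $K$. The preorder reflection of the free category is a $K$-model. So $A\le_K B$ if and only if the value of $A$ is below that of $B$ in every $K$-model, for every valuation of the atoms.

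Lack and Street \cite{LS-mw} make $\rho$ invertible by passing to modules over the unit; see also \cite[Section~9]{Lack}. We use the order-theoretic form of this construction and of its counterpart for $\lambda$.

Let $A^\rho$ be obtained from $A$ by replacing each atom $a$ with $a\ox I$. Let $A^\lambda$ be obtained by replacing each atom $a$ with $I\ox a$, and each implication $C\lo D$ with $I\ox(C^\lambda\lo D^\lambda)$.

\begin{proposition}\label{prop:normalize}
For any $K$, we have $A\le_{K\cup\{\rho\}}B$ if and only if $A^\rho\le_K B^\rho$, and $A\le_{K\cup\{\lambda\}}B$ if and only if $A^\lambda\le_K B^\lambda$.
\end{proposition}

\proof
If $\rho$ is invertible then $A^\rho\cong A$, and if $\lambda$ is invertible then $A^\lambda\cong A$. This gives the ``if'' parts. For the converses, let $P$ be a $K$-model with a valuation $v$.

Let $P^\rho$ consist of the $x$ with $x\ox I\le x$. It contains $I$. It contains $x\ox y$ whenever it contains $y$, since $(x\ox y)\ox I\le x\ox(y\ox I)$. It contains every $y\lo z$, since
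\[ ((y\lo z)\ox I)\ox y\le(y\lo z)\ox(I\ox y)\le(y\lo z)\ox y\le z . \]
So $P^\rho$ is a $(K\cup\{\rho\})$-model under the operations of $P$. The value of $A$ in $P^\rho$ under the valuation $a\mapsto v(a)\ox I$ is the value of $A^\rho$ under $v$, and the first claim follows.

Let $P^\lambda$ consist of the $x$ with $x\le I\ox x$. It contains $I$. It contains $x\ox y$ whenever it contains $x$, since $(I\ox x)\ox y\le I\ox(x\ox y)$. If $x\in P^\lambda$, then $x\le z$ if and only if $x\le I\ox z$. So $P^\lambda$ is a $(K\cup\{\lambda\})$-model, with the unit and tensor product of $P$ and with implication $I\ox(y\lo z)$. The value of $A$ in $P^\lambda$ under $a\mapsto I\ox v(a)$ is the value of $A^\lambda$ under $v$, and the second claim follows.
\endproof

\begin{theorem}\label{thm:dichotomy}
The relation $\le_K$ is decidable in polynomial time if $\alpha\notin K$, and is NP-hard if $\alpha\in K$.
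\end{theorem}

\proof
Both translations take linear time. If $\alpha\notin K$, then at most two of them reduce $\le_K$ to $\le_\emptyset$, and Theorem~\ref{thm:main} applies.

If $\alpha\in K$, then at most two of them reduce $\le_{\{\alpha,\lambda,\rho\}}$ to $\le_K$. The former relation is derivability in the Lambek calculus with unit, product, and one division. By cut elimination \cite{Lambek69}, on sequents not involving the unit this agrees with the calculus which has product and one division and allows empty antecedents. Savateev \cite{Sav11} proved that derivability in that calculus is NP-complete.
\endproof

\begin{remark}
Proposition~\ref{prop:normalize} concerns only the existence of morphisms. I make no claim about counting them when $K$ is non-empty.
\end{remark}

\section{Examples}\label{sect:examples}

The first example shows that the morphisms could not have been listed in polynomial time.

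\begin{example}
Let $I_0=I$ and $I_{k+1}=I_k\ox I$. Morphisms $I_k\to I_j$ correspond to normal derivations of $-\mid I^k\vdash I_j$, where $I^k$ is a word of $k$ units. Let $t(k,j)$ be the number of these, and $t'(k,j)$ the number which are not left-led. Then $t(k,0)=1$, and the equations of Section~\ref{sect:free} give
\[ t(k,j)=\sum_{i\le k}t'(i,j)=t'(k,j+1). \]
Thus $t(k,j)=\binom{k+j}{k}$. This is the number of maps from a $(k+1)$-element chain to a $(j+1)$-element chain which preserve the order and the least element, in agreement with \cite{LS-tri}.
\end{example}

The next example shows where the algorithm depends on skewness.

\begin{example}
For distinct atoms $a$, $b$, $b'$ there is a morphism
\[ (b\lo a)\ox(b\ox b')\to a\ox b' \]
in the free monoidal closed category. There is none in the skew case, since any derivation would have to prove $b$ from the empty context or from the whole of $b\ox b'$. The monoidal proof takes $b\ox b'$ apart while it is still in the context, and sends its two factors to different premises. A skew proof can take a formula apart only after it has reached the front. This is what allows Definition~\ref{defn:table} to expand only the first letter of a word.
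\end{example}

\begin{example}
A categorial grammar assigns a finite set of formulas to each terminal symbol. It accepts a string if, for some choice $\Gamma$ of one formula for each position, the sequent $-\mid\Gamma\vdash Y$ is derivable, where $Y$ is a fixed formula.

Enlarge $\Sigma$ to consist of the subformula occurrences in $Y$ and in a separate copy of each available formula for each position. Sections~\ref{sect:words}--\ref{sect:solving} apply unchanged, for any $M$ polynomial in the size $n$ of $\Sigma$. The sum of all the choices $\Gamma$ is the polynomial of a graph $Q$ with no closed vertices, so $h(-,Y)(Q)=\val{W_Y}(Q)$ can be computed by Proposition~\ref{prop:evaluate}. There are at most $2^n$ choices, so for a suitable $M=O(n^2)$ this value is non-zero precisely when the string is accepted. Thus acceptance can be decided in time polynomial in the sizes of both the grammar and the string.
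\end{example}

One can also ask that each $X\ox-$ have a right adjoint. A formula can then consume the formulas to its left, so that the restriction to the first letter is lost. The method of this paper does not cover that case, and I do not know its complexity.

\end{document}
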